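\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par\medskip}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Short Route to the Classification of Imbrex Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Schillewaert and Van Maldeghem on imbrex geometries and local Mazzocca-Melone sets. In symplectic rank 2, the non-closing O'Nan configurations come from a single central collineation, without spreads or regularity. In higher rank, a reformulation of the imbrex axiom determines the point residues at once, so that the classification theorem of Cohen and Cooperstein is no longer needed.
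\end{abstract}

\section{Introduction}

The Hjelmslev-Moufang planes of Springer and Veldkamp \cite{SV}, that is, the geometries of type $\mathsf{E}_{6,1}$, behave like projective planes in which nearby points are joined to a distant point by nearby lines. Schillewaert and Van Maldeghem \cite{Imb} turned this behaviour into an axiom for strong parapolar spaces of diameter 2, with the symplecta in the role of lines. If $\xi(x,y)$ denotes the symplecton through two non-collinear points $x,y$, their axiom is the following.
\begin{itemize}
\item[(Imb)] \emph{If a line $L$ has no point collinear to the point $x$, then for all distinct $y_1,y_2\in L$ the set $\xi(x,y_1)\cap\xi(x,y_2)$ is a maximal singular subspace of each of these two symplecta.}
\end{itemize}
They proved three results about the resulting \emph{imbrex geometries}. If the symplecta are thick generalized quadrangles, then every maximal singular subspace contains a non-closing O'Nan configuration. If the symplectic rank is at least 3, then the geometry is of type $\mathsf{A}_{n,2}$, $\mathsf{D}_{5,5}$ or $\mathsf{E}_{6,1}$. Finally, the varieties of these types and the Segre varieties are, up to projection, the only proper local Mazzocca-Melone sets. These are Theorem~3.7, Corollary~4.2 and Theorem~5.1 of \cite{Imb}. We reprove all three in full generality.

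The first result extends a lemma of Cohen \cite[Proposition~4.2]{Cohen}, who treated classical quadrangles by a computation; Shult and Thas \cite{ST} later treated Moufang quadrangles using their automorphism groups. The proof in \cite{Imb} begins by showing that the maximal singular subspaces are the lines of a generalized quadrangle. It then constructs spreads of the symplecta, proves that pairs of lines are regular, and locates the configuration in a geometry of double perps. We keep only the first step. Projecting around three maximal singular subspaces yields a collineation \emph{every fixed point of which is a centre}. In a projective space this is impossible for a nontrivial central collineation, since such a collineation has an axis. The configuration we want is the place where the classical construction of the axis breaks down.

The second result is deduced in \cite{Imb} from the classification of Cohen and Cooperstein \cite{Cohen,CC}, in the form of \cite[Theorem~15.4.5]{Shult}. We prove it directly. Axiom (Imb) turns out to say that a point outside a symplecton is collinear either to no point of it, or to a maximal singular subspace of it; this sharpens Lemma~4.1 of \cite{Imb}. In a point residue the first alternative cannot occur, and this leaves just one type of residue in each of the ranks $3,4,5$, and none in higher rank. The general plan of inducting on residues and then recognizing a projective space or a building is that of Cooperstein \cite{Coop} and Cohen \cite{Cohen,CC}.

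No classification theorem for parapolar spaces is used. Apart from basic facts about projective spaces, polar spaces and the examples themselves, we quote two results, stated as (B) and (U) below. The first identifies geometries with diagram $\mathsf{D}_5$ or $\mathsf{E}_6$ as buildings over a field. The second is the universality of the standard embeddings, which \cite{Imb} also uses.

Section~\ref{pre} fixes the terminology and reformulates (Imb). Section~\ref{two} deals with symplectic rank 2, Section~\ref{three} with higher rank, and Section~\ref{MM} with local Mazzocca-Melone sets.

\section{Preliminaries}\label{pre}

\subsection{Polar spaces}

Lines of a point-line geometry are regarded as sets of at least two points. We write $x^\perp$ for the set of points equal or collinear to $x$, and $S^\perp=\bigcap_{x\in S}x^\perp$. A \emph{subspace} is a set of points containing every line that it meets in at least two points. A subspace $S$ is \emph{singular} if $S\subseteq S^\perp$, and \emph{convex} if $\{x,y\}^\perp\subseteq S$ for all non-collinear $x,y\in S$.

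In a \emph{polar space}, lines have at least three points, no point is collinear to all others, every point is collinear to one or all points of every line, and chains of singular subspaces have bounded length. The singular subspaces are then projective spaces, and the maximal ones have a common dimension $r-1$, where $r$ is the \emph{rank}. We freely use the following standard facts for $r\geq 2$ (see \cite{Tits,Shult}).
\begin{itemize}
\item Two points lie on at most one line. Every singular subspace is disjoint from some maximal one.
\item If $S$ is a non-collinear pair of points or a non-maximal singular subspace, then $S^\perp$ contains two non-collinear points.
\item No proper convex subspace contains two non-collinear points.
\item If $r\geq 3$, the lines and planes through a point form a polar space of rank $r-1$.
\end{itemize}
Polar spaces of rank 2 are generalized quadrangles, and in these, pairwise collinear points lie on one line. Such a quadrangle is \emph{thick} if every point is on at least three lines.

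\subsection{Parapolar spaces}

A point-line geometry $\Gamma$ is a \emph{strong parapolar space of diameter $2$} if it has the following properties.
\begin{itemize}
\item[(PPS1)] $\Gamma$ is connected, a point is collinear to none, one or all of the points of a line, and each of these cases occurs.
\item[(PPS2)] Any two non-collinear points $x,y$ lie in a convex subspace $\xi(x,y)$ which is a polar space of rank at least 2.
\end{itemize}
The subspaces $\xi(x,y)$ are the \emph{symplecta}, or \emph{symps}. By the third fact above, a symp is the convex closure of any two of its non-collinear points, and so is determined by them.

\begin{lemma}\label{basic}
Suppose that $\Gamma$ satisfies {\rm(PPS2)}.
\begin{itemize}
\item[$(i)$] Each $x^\perp$ is a subspace. It meets every symp not containing $x$ in a singular subspace. Two distinct symps also meet in a singular subspace.
\item[$(ii)$] {\rm(PPS1)} holds if and only if there are at least two symps.
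\item[$(iii)$] In that case every line lies in a symp. Hence two collinear points $x,y$ lie on a unique line $xy$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $x$ were collinear to two points of a line $L$ but not to $y\in L$, then $x$ and $L$ would violate the one-or-all axiom in $\xi(x,y)$. The rest follows from convexity.

$(ii)$ If $x^\perp$ misses the line $L$, then distinct points $y\in L$ give distinct symps $\xi(x,y)$. Conversely, if there are two symps, then some point $x$ lies outside some symp $H$, and the singular subspace $x^\perp\cap H$ misses a line of $H$. The rest of (PPS1) is clear.

$(iii)$ Let $y$ be a point of the line $L$. By $(i)$, $y^\perp$ contains no symp, so $y$ lies in a symp. Hence $y^\perp$ contains non-collinear points $u,v$. If $u,v\in L^\perp$, then $L\subseteq\xi(u,v)$. Otherwise, say, $u$ is not collinear to $z\in L$, and $\xi(u,z)$ contains $y$ and hence $L$.
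\end{proof}

\subsection{Imbrex geometries}

An \emph{imbrex geometry} is a strong parapolar space of diameter 2 that satisfies (Imb) and has no infinite chain of singular subspaces. We shall work with the following form of the axiom.
\begin{itemize}
\item[(Max)] \emph{If $x$ is a point outside a symp $H$, then $x^\perp\cap H$ is empty or a maximal singular subspace of $H$.}
\end{itemize}

\begin{lemma}\label{max}
In a strong parapolar space of diameter $2$, {\rm(Imb)} and {\rm(Max)} are equivalent.
\end{lemma}

\begin{proof}
Assume (Imb), and let $x\notin H$ be collinear to $y\in H$. Choose $z\in H\setminus y^\perp$. No point of $xy$ is collinear to $z$, as otherwise $xy\subseteq\xi(y,z)=H$. So $U=H\cap\xi(x,z)$ is a maximal singular subspace of $H$. It contains $z$, and therefore not $y$. Now $x^\perp\cap H$ contains both the hyperplane $x^\perp\cap U$ of $U$ and the point $y$, so it is maximal.

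Assume (Max), let $x,L,y_1,y_2$ be as in (Imb), and put $H_i=\xi(x,y_i)$. Then $y_2\notin H_1$, since $x^\perp$ meets every line of $H_1$. So $M=y_2^\perp\cap H_1$ is a maximal singular subspace of $H_1$, and $x\notin M$. By convexity, $H_1\cap H_2$ contains the hyperplane $x^\perp\cap M$ of $M$. As it also contains $x$, it is maximal in $H_1$, and by symmetry in $H_2$.
\end{proof}

\begin{lemma}
The symps of an imbrex geometry have a common rank, called the \emph{symplectic rank}.
\end{lemma}

\begin{proof}
Fix a point $x$ and let $y,y'\notin x^\perp$. If $y,y'$ are collinear, then $\xi(x,y)$ and $\xi(x,y')$ coincide when $x^\perp$ meets $yy'$, and share a maximal singular subspace otherwise. So their ranks agree. If $y,y'$ are not collinear, choose non-collinear $u,v\in\{y,y'\}^\perp$. If $u,v\in x^\perp$, then $x\in\xi(y,y')$ and $\xi(x,y)=\xi(x,y')$. If, say, $u\notin x^\perp$, apply the first case to $y,u$ and to $u,y'$. Thus symps with a common point have the same rank. Finally, any two symps $H,H'$ contain non-collinear points $x\in H$ and $x'\in H'$, and $\xi(x,x')$ meets both.
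\end{proof}

\section{Imbrex geometries of symplectic rank 2}\label{two}

In this section $\Gamma$ is an imbrex geometry of symplectic rank 2. As in \cite{Imb}, its maximal singular subspaces are called \emph{blocks}. Each block, with the lines it contains, is a linear space. A \emph{non-closing O'Nan configuration} consists of four lines, two of which are disjoint, while the other five pairs meet in five distinct points. Veblen's axiom says precisely that projective spaces contain no such configuration.

\begin{lemma}\label{blocks}
\begin{itemize}
\item[$(i)$] Every line $L$ lies in a unique block, namely $L^\perp$.
\item[$(ii)$] A point $x$ outside a block $B$ is collinear to exactly one point $\pi_B(x)$ of $B$.
\item[$(iii)$] If $B,C$ are disjoint blocks, then $\pi_C:B\to C$ is an isomorphism of linear spaces, with inverse $\pi_B$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The subspace $L^\perp$ contains every singular subspace through $L$. It is itself singular, since for non-collinear $y,z\in L^\perp$ the symp $\xi(y,z)$ would contain $L$ and have rank at least 3.

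$(ii)$ By $(i)$, a point collinear to two points of $B$ lies in $B$. This gives uniqueness. For existence, take distinct $y,z\in B$. We may assume $y\notin x^\perp$, and it suffices to find a line of $H=\xi(x,y)$ inside $B$. If $z\in H$, take $yz$. Otherwise $z^\perp\cap H$ is a line through $y$ by (Max), and it lies in $(yz)^\perp=B$.

$(iii)$ The two maps are mutually inverse by $(ii)$. Let $y,z\in B$ be distinct, with images $y',z'\in C$. The quadrangle $\xi(y,z')$ contains $z$ and $y'$, hence the lines $yz$ and $y'z'$. So every point of either line is collinear to a point of the other.
\end{proof}

Two lines of a symp never lie in the same block, so every point is on at least two blocks. Hence points and blocks form a generalized quadrangle $\Delta$. In particular, two blocks that meet a third block in different points are disjoint.

The \emph{direct product} of linear spaces $B$ and $C$ has point set $B\times C$ and lines $\ell\times\{c\}$ and $\{b\}\times m$, where $\ell$ and $m$ are lines of $B$ and $C$. Its symps are the grids $\ell\times m$.

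\begin{lemma}\label{dichotomy}
Either $\Gamma$ is a direct product of two linear spaces, or every point is on at least three blocks and no block is a line.
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}$(ii)$, non-collinear points are on equally many blocks. For collinear points $x,y$ there is a point collinear to neither: take a third point $z\in xy$, and a point other than $z$ in a second block through $z$. So the number of blocks on a point is constant.

If this number is 2, then $\Delta$ is a grid. Two intersecting blocks $B,C$ then identify the point set with $B\times C$, and by Lemma~\ref{blocks}$(iii)$ the lines are those of the direct product.

Suppose the number is at least 3. Two blocks through a point $p$ are both disjoint from any block that meets a third block through $p$ in a single point other than $p$. Hence all blocks are isomorphic, by Lemma~\ref{blocks}$(iii)$. They are not lines, since $\Gamma=\Delta$ would contradict (PPS1).
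\end{proof}

\begin{theorem}\label{onan}
Suppose that $\Gamma$ is not a direct product of two linear spaces, as is the case when its symps are thick. Then every block contains a non-closing O'Nan configuration. In particular, no block is a projective space.
\end{theorem}

\begin{proof}
Let $B$ be a block. By Lemma~\ref{dichotomy} it contains points $p,a,b$ not on a line. Choose a line $T\not\subseteq B$ through $p$, two further points $p',p''\in T$, and a block $B'\neq T^\perp$ through $p'$. Write $y'=\pi_{B'}(y)$ for $y\in B$, and let $D$ be the block containing $a$ and $a'$. Since $p''$ is not collinear to $a$, just one block through $p''$ meets $D$. As there are at least three blocks through $p''$, one of them, say $B''$, is different from $T^\perp$ and disjoint from $D$.

The blocks $B,B',B''$ are pairwise disjoint. For $y\in B$ put
\[ y''=\pi_{B''}(y'),\qquad g(y)=\pi_B(y''). \]
By Lemma~\ref{blocks}$(iii)$, $g$ is a collineation of $B$. It fixes $p$. It does not fix $a$, for otherwise $a''$ would be collinear to $a$ and $a'$, and so lie in $D$.

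\smallskip
\noindent\emph{Claim. Let $x,y\in B$ be distinct, with $x,x',x''$ on a line. Then $g(y)\in xy$, and if $g(y)=y$, then $y,y',y''$ are on a line.}
\smallskip

Note that $g(x)=x$. The symp $H=\xi(x,y')$ contains $y$ and $x'$, hence also $x''$. Applying convexity to the non-collinear pair $x'',y'$ gives $y''\in H$. Applying it to the non-collinear pair $x,y''$ gives $g(y)\in H$. Since pairwise collinear points of $H$ lie on a line, both assertions follow.

Taking $x=p$, we see that every fixed point of $g$ satisfies the hypothesis on $x$ in the Claim. Therefore \emph{$g$ stabilizes every line of $B$ through any of its fixed points}. It follows that $g$ fixes no point $x$ off the line $pa$, since it would then fix $a=pa\cap xa$.

Now put $K=ab$. Neither $K$ nor $g(K)$ contains $p$, and $g(K)$ meets $pa$ in $g(a)\neq a$ and $pb$ in $g(b)\neq b$. A common point $x$ of $K$ and $g(K)$ would thus lie off $pa$ and satisfy
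\[ g(x)=g(K\cap px)=g(K)\cap px=x, \]
which is impossible. Hence $pa$, $pb$, $K$, $g(K)$ is a non-closing O'Nan configuration.
\end{proof}

\begin{cor}\label{segre}
An imbrex geometry of symplectic rank $2$ whose singular subspaces are projective spaces is a direct product of two projective spaces.\hfill$\Box$
\end{cor}

\section{Imbrex geometries of symplectic rank at least 3}\label{three}

We first recall the examples (see \cite{R,Shult}). For a skew field $\L$ and $n\geq4$, the geometry $\mathsf{A}_{n,2}(\L)$ has the lines of $\PP^n(\L)$ as points and the planar line pencils as lines. A symp consists of the lines in a 3-space. For a field $\K$, the geometries $\mathsf{D}_{5,5}(\K)$ and $\mathsf{E}_{6,1}(\K)$ are the shadow geometries of the buildings of types $\mathsf{D}_5$ and $\mathsf{E}_6$ over $\K$, at the nodes 5 and 1 in Bourbaki's labelling. These are strong parapolar spaces of diameter 2 with symps of rank 3, 4 and 5, respectively, and with singular subspaces of bounded dimension. Their well-known point-symp relations are those listed in (Max). The empty intersection occurs in $\mathsf{A}_{n,2}(\L)$ for $n\geq 5$ (a line disjoint from a 3-space) and in $\mathsf{E}_{6,1}(\K)$ (a point opposite a symp).

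From now on $\Gamma$ is an imbrex geometry of symplectic rank $r\geq3$.

\begin{lemma}\label{proj}
Any three pairwise collinear points lie in a symp. Hence all singular subspaces are projective spaces.
\end{lemma}

\begin{proof}
Let $a,b,c$ be pairwise collinear and let $H$ be a symp containing $ab$. As $r\geq 3$, the set $(ab)^\perp\cap H$ contains two non-collinear points. If $c\notin H$, one of these, say $u$, is not collinear to $c$, and $\xi(u,c)$ contains $a,b,c$. So any three points of a singular subspace that are not on a line generate a projective plane, which gives Veblen's axiom.
\end{proof}

The \emph{residue} $\Gamma_p$ at a point $p$ has the lines through $p$ as points and the planar pencils with vertex $p$ as lines. By Lemma~\ref{proj}, two of its points $px,py$ are collinear exactly when $x,y$ are. Its singular subspaces correspond to those of $\Gamma$ through $p$, and are projective spaces.

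\begin{lemma}\label{residue}
The residue $\Gamma_p$ is an imbrex geometry of symplectic rank $r-1$, whose symps correspond to the symps of $\Gamma$ through $p$. Moreover, every point of $\Gamma_p$ is collinear to some point of every symp of $\Gamma_p$.
\end{lemma}

\begin{proof}
For a symp $H\ni p$, the lines of $H$ through $p$ form a convex subspace $H_p$ of $\Gamma_p$, which is a polar space of rank $r-1$ and determines $H$. If $px,py$ are not collinear, then $\xi(x,y)$ contains $p$, so (PPS2) holds. Any point outside $H$ lies in a symp with $p$, so there are at least two symps, and (PPS1) holds. If $px\notin H_p$, then $x^\perp\cap H$ contains $p$, and so it is a maximal singular subspace of $H$ by (Max). Hence $px$ is collinear to a maximal singular subspace of $H_p$. This proves (Max) for $\Gamma_p$, as well as the last assertion. The chain condition is inherited from $\Gamma$.
\end{proof}

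The next two lemmas recover $\Gamma$ from its residues.

\begin{lemma}\label{grass}
Suppose that $r=3$ and that every residue is the direct product of a line and a projective space of dimension at least $2$. Then $\Gamma\cong\mathsf{A}_{n,2}(\L)$ for some skew field $\L$ and some $n\geq4$.
\end{lemma}

\begin{proof}
Call a maximal singular subspace of dimension at least 3 a \emph{star}; the other maximal singular subspaces are planes. In a residue $\ell\times P$, the stars appear as the sets $\{a\}\times P$, the maximal planes as the sets $\ell\times\{b\}$, and the symps as the sets $\ell\times m$. So we can read off the following.
\begin{itemize}
\item[(1)] Every line $L$ lies in a unique star $S$ and a unique maximal plane $\alpha$. We have $L^\perp=S\cup\alpha$, and $y^\perp\cap S=L$ for all $y\in\alpha\setminus L$.
\item[(2)] If a star meets a maximal plane, it does so in a line. If it meets a symp, it does so in a plane.
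\end{itemize}
Two distinct stars $S,S'$ share at most one point, by (1). To see that they meet, take $x\in S$ and $y\in S'$ with $x\neq y$. If these are not collinear, then $y$ is collinear to a point of the plane $S\cap\xi(x,y)$, so we may assume that they are collinear. The maximal plane through $xy$ then meets $S$ and $S'$ in lines, and these lines have a common point.

Hence the stars are the points of a linear space $\Pi$ whose lines are the sets $\hat x$ of stars through a point $x$ of $\Gamma$. These sets have at least three elements, the map $x\mapsto\hat x$ is injective, and distinct lines $\hat x,\hat y$ meet exactly when $x,y$ are collinear.

Let $\hat x_1,\hat x_2$ be distinct lines through $S$, put $L=x_1x_2$, and let $\alpha$ be as in (1). The lines of $\Pi$ that meet $\hat x_1$ and $\hat x_2$ and do not pass through $S$ are the $\hat y$ with $y\in\alpha\setminus L$. Any two of these meet, so $\Pi$ satisfies Veblen's axiom and is a projective space. Furthermore, the lines through $S$ meeting such a $\hat y$ are the $\hat x$ with $x\in y^\perp\cap S=L$. Thus $L$ corresponds to the planar pencil determined by $\hat x_1,\hat x_2$, and $\Gamma$ is the line Grassmannian of $\Pi$. Since stars have finite dimension at least 3, we get $\Pi\cong\PP^n(\L)$ with $4\leq n<\infty$.
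\end{proof}

For $r=4,5$ we use the following general result. Its first part is due to Brouwer and Cohen \cite{BC}, building on Tits \cite{Local}, and its second part to Tits \cite{Tits}.
\begin{itemize}
\item[(B)] \emph{A residually connected geometry with diagram $\mathsf{D}_5$ or $\mathsf{E}_6$ is a building. A thick building of either type is the building of that type over some field.}
\end{itemize}

\begin{lemma}\label{building}
If $r=4$ and all residues are of type $\mathsf{A}_{4,2}$, then $\Gamma\cong\mathsf{D}_{5,5}(\K)$ for some field $\K$. If $r=5$ and all residues are of type $\mathsf{D}_{5,5}$, then $\Gamma\cong\mathsf{E}_{6,1}(\K)$ for some field $\K$.
\end{lemma}

\begin{proof}
Define a geometry $G$ with $r+1$ types of elements: the singular subspaces of dimensions $0,\ldots,r-3$, the maximal singular subspaces $M$ of dimension $r-1$, the singular subspaces $S$ of dimension $r$, and the symps $H$. Incidence is inclusion, except that $S$ is incident with $M$ if $\dim(S\cap M)=r-2$, and with $H$ if $\dim(S\cap H)=r-1$. The residue of a point $p$ in $G$ is then the building underlying $\Gamma_p$, according to the usual dictionary:
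\begin{center}
\begin{tabular}{l|l|l}
element through $p$ & $r=4$: in $\PP^4$ & $r=5$: on the hyperbolic quadric in $\PP^9$\\ \hline
line & line & 4-space of the first family\\
plane (if $r=5$) & & plane\\
$M$ & plane & line\\
$S$ & point & 4-space of the second family\\
$H$ & 3-space & point
\end{tabular}
\end{center}

For a flag $F$, let $X_F$ be the set of points incident with all members of $F$. If $F$ contains a singular subspace of dimension at most $r-3$, then $X_F$ is the smallest of these. Otherwise $X_F$ is the whole point set or has one of the forms $M$, $S$, $H$, $S\cap M$, $S\cap H$. In all cases $X_F$ is a nonempty connected subspace. In particular, every flag extends to a chamber.

Now let $F$ have corank at least 2. If $F$ contains a point, then its residue is a residue in a building. Suppose that $F$ contains no point, so that $X_F$ is the set of points of its residue.
\begin{itemize}
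\item If $F$ contains a line, then $X_F$ is that line, and each of its points is incident with all elements of other types in the residue. So the residue is connected, and in corank 2 it is a generalized digon.
\item If $F$ contains no line, then the residue contains all lines of $X_F$. Each element $E$ of the residue is incident with a point of $X_F$, because $X_{F\cup\{E\}}\neq\emptyset$. So the residue is connected. In corank 2 it consists of the points and lines of $X_F$, which is then a projective plane: the plane in $F$ if $r=5$, and $S\cap M$ if $r=4$.
\end{itemize}
Thus $G$ is residually connected, and its diagram arises by joining a new node, for the points, to node 2 of $\mathsf{A}_4$ or to node 5 of $\mathsf{D}_5$. This gives $\mathsf{D}_5$ with the points at node 5, or $\mathsf{E}_6$ with the points at node 1. Finally, $G$ is thick, because its point residues are thick and lines have at least three points. Now apply (B).
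\end{proof}

\begin{theorem}\label{abstract}
The imbrex geometries of symplectic rank $r\geq3$ are precisely the following.
\begin{itemize}
\item[$r=3$:] $\mathsf{A}_{n,2}(\L)$, with $n\geq4$ and $\L$ a skew field;
\item[$r=4$:] $\mathsf{D}_{5,5}(\K)$, with $\K$ a field;
\item[$r=5$:] $\mathsf{E}_{6,1}(\K)$, with $\K$ a field.
\end{itemize}
\end{theorem}

\begin{proof}
These geometries satisfy (Max), so they are imbrex geometries by Lemma~\ref{max}. For the converse we apply Lemma~\ref{residue} in each rank in turn.

If $r=3$, then by Corollary~\ref{segre} each residue is a product $P\times Q$ of projective spaces, which are not both lines. A point $(x,y)$ with $x\notin\ell$ and $y\notin m$ would be collinear to no point of the symp $\ell\times m$. So one factor is a line, and Lemma~\ref{grass} applies.

If $r=4$, each residue is therefore of type $\mathsf{A}_{n,2}$, and the last assertion of Lemma~\ref{residue} forces $n=4$. So Lemma~\ref{building} applies. If $r=5$, each residue is then of type $\mathsf{D}_{5,5}$, and Lemma~\ref{building} applies again.

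If $r=6$, each residue would be of type $\mathsf{E}_{6,1}$, contradicting the last assertion of Lemma~\ref{residue}. Taking residues repeatedly excludes $r>6$ as well.
\end{proof}

\section{Local Mazzocca-Melone sets}\label{MM}

\subsection{Definition}

Let $\K$ be a skew field, let $N$ be finite, and let $d,r\geq2$. Consider a set $X$ of points spanning $\PP^N(\K)$, viewed as a geometry whose lines are the projective lines contained in $X$. Let $\Xi$ be a family of $(d+1)$-spaces such that, for each $\xi\in\Xi$, the set $X(\xi)=X\cap\xi$ is a polar space of rank $r$ spanning $\xi$. Its tangent space at $x\in X(\xi)$ is a $d$-space $T_x(\xi)\subseteq\xi$. Following \cite{Imb}, the pair $(X,\Xi)$ is a \emph{local Mazzocca-Melone set of type $(d,r)$} if the axioms below hold, and it is \emph{proper} if $|\Xi|\geq2$.
\begin{itemize}
\item[(MM1)] Any two non-collinear points $x,y\in X$ lie in a member $[x,y]$ of $\Xi$.
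\item[(MM2)] The intersection of two distinct members of $\Xi$ is contained in $X$.
\item[(LMM3)] If a line $L\subseteq X$ has no point collinear to $x\in X$, then the span of the spaces $T_x([x,y])$, $y\in L$, has dimension at most $2d-r+1$.
\end{itemize}
By (MM2), the space $[x,y]$ is unique.

\subsection{Classification}

The convexity argument in the next proof is that of the Quadrangle Lemma in \cite{Row}.

\begin{lemma}\label{MMimb}
A proper local Mazzocca-Melone set of type $(d,r)$ is an imbrex geometry of symplectic rank $r$, whose symps are the sets $X(\xi)$.
\end{lemma}

\begin{proof}
Let $x,y\in X$ be non-collinear and let $z\in\{x,y\}^\perp$. Choose $w\in\langle x,y\rangle\setminus X$ and $x'\in xz\setminus\{x,z\}$, and put $y'=\langle x',w\rangle\cap yz$. Both $[x,y]$ and $[x',y']$ contain $w\notin X$, so they coincide by (MM2). Hence $z\in xx'\subseteq[x,y]$. Thus the sets $X(\xi)$ are convex and (PPS2) holds. Lemma~\ref{basic}$(ii)$ gives (PPS1), and the chain condition holds because $N$ is finite.

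Let $x,L,y_1,y_2$ be as in (Imb). The spaces $\xi_i=[x,y_i]$ are distinct, since $x^\perp$ misses $L$. By (LMM3), the $d$-spaces $T_x(\xi_1)$ and $T_x(\xi_2)$ meet in dimension at least $r-1$. So $\xi_1\cap\xi_2$, which is singular by (MM2), is maximal in both $X(\xi_1)$ and $X(\xi_2)$.
\end{proof}

For a field $\K$, let $\mathcal{S}_{p,q}(\K)$, $\mathcal{A}_{n,2}(\K)$, $\mathcal{D}_{5,5}(\K)$ and $\mathcal{E}_{6,1}(\K)$ be the Segre, line Grassmann, half-spin and $\mathsf{E}_6$ varieties. They are the standard embeddings of $\PP^p(\K)\times\PP^q(\K)$ and of the geometries of Section~\ref{three}, and their symps of rank $r$ are hyperbolic quadrics in $(2r-1)$-spaces. These embeddings are universal in the following sense.
\begin{itemize}
\item[(U)] \emph{Let one of these geometries be embedded in $\PP^N(\K)$, injectively on points, with lines going to full lines, and with spanning image. Then the image is projectively equivalent to a projection of the corresponding variety, and the projection induces an isomorphism of the point-line geometries.}
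\end{itemize}
See \cite{Zanella} for the Segre varieties and \cite{Wells} for the Grassmann and half-spin varieties. For $\mathsf{E}_{6,1}(\K)$, a universal embedding exists by \cite{KS}, and it is the 27-dimensional one because the geometry is generated by 27 points \cite{BB}.

\begin{theorem}\label{main}
Let $(X,\Xi)$ be a proper local Mazzocca-Melone set of type $(d,r)$ in $\PP^N(\K)$. Then $\K$ is commutative, $d=2r-2$, and $X$ is projectively equivalent to a projection of
\begin{itemize}
\item[$d=2$:] $\mathcal{S}_{p,q}(\K)$, with $p,q\geq1$;
\item[$d=4$:] $\mathcal{A}_{n,2}(\K)$, with $n\geq4$;
\item[$d=6$:] $\mathcal{D}_{5,5}(\K)$;
\item[$d=8$:] $\mathcal{E}_{6,1}(\K)$.
\end{itemize}
The centre of the projection is disjoint from the span of any two symps.
\end{theorem}

\begin{proof}
By Lemma~\ref{MMimb}, $X$ is an imbrex geometry, and its singular subspaces are subspaces of $\PP^N(\K)$. By Corollary~\ref{segre} and Theorem~\ref{abstract}, it is a product of two projective spaces or one of the geometries listed in that theorem. Each of these contains a grid of full lines. Such a grid exists in a projective space only if the coordinatizing skew field is commutative (the Dandelin--Gallucci theorem), so $\K$ is a field. The singular subspaces show that the geometry is defined over $\K$. By (U), $X$ is a projection of the corresponding variety from some centre $C$, and this projection is injective on the variety.

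Let $Q$ be a symp of the variety. Every point of $\langle Q\rangle\setminus Q$ lies on a secant line of the hyperbolic quadric $Q$, so injectivity gives $C\cap\langle Q\rangle=\emptyset$. Hence $\langle Q\rangle$ is mapped bijectively onto a member of $\Xi$, and $d+1=2r-1$.

Finally, let $Q_1\neq Q_2$ be symps, projecting onto $X(\xi_1)$ and $X(\xi_2)$. A point of $C\cap\langle Q_1,Q_2\rangle$ would lie on a line joining distinct points $u_1\in\langle Q_1\rangle$ and $u_2\in\langle Q_2\rangle$. Their common image lies in $\xi_1\cap\xi_2$, and so in $X(\xi_1)\cap X(\xi_2)$ by (MM2). By the previous paragraph, $u_1\in Q_1$ and $u_2\in Q_2$. This contradicts injectivity on the variety.
\end{proof}

\end{document}
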